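\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\og}{\overline{\gamma}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Type}{Type}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the liquid-gas phase transition\\ for the Quermass interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dereudre and Renaud-Chan proved that the Gibbs point process in $\R^d$ with Quermass interaction has a first-order phase transition at low temperature. We give a short and self-contained proof of their theorem and of the non-differentiability of the pressure. It uses contours, but needs no cluster expansion, no derivative of a contour weight and no analysis of an unstable phase. It applies whenever a single ball of minimal radius has positive energy. In the plane this is a larger set of parameters than the original one.
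\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Gibbs point process, Quermass interaction, phase coexistence, Peierls condition, Pirogov-Sinai theory}

\section{Introduction}

A Gibbs point process describes a random cloud of interacting particles. In a bounded window, its law is obtained by weighting a Poisson process of intensity $z$ with the Boltzmann factor $e^{-\beta H}$. In the whole space it is specified by the Dobrushin-Lanford-Ruelle (DLR) equations. When these equations have two stationary solutions with different intensities, one speaks of a liquid-gas, or first-order, phase transition.

For the Quermass interaction \cite{KLB}, each particle carries a ball. The energy $H$ combines the volume, the surface area and, in the plane, the Euler-Poincar\'e characteristic of the union of the balls. With equal radii and the volume term alone, this is the model of Widom and Rowlinson \cite{WR}, whose transition was proved by Ruelle \cite{Ruelle} from a hidden symmetry between two species of particles.

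Few transitions are known in the continuum without such a symmetry. Lebowitz, Mazel and Presutti \cite{LMP} treated Kac interactions by Pirogov-Sinai theory \cite{PS}, and He, Jauslin, Lebowitz and Peled \cite{HJLP} treated a modified Kac pair potential by reflection positivity. The transition for the Quermass interaction is due to Dereudre and Renaud-Chan \cite{DRC}, who later extended their method to saturated interactions satisfying a Peierls condition \cite{DRC2}. Their proof adapts the Pirogov-Sinai-Zahradn\'ik theory in the form of \cite[Chapter 7]{FV}. Contour weights are truncated by a recursively defined smooth cut-off. A long induction, which calls on the cluster expansion at each step, then controls the weights, the partition functions of the stable and unstable phases, and their derivatives, on a whole interval of activities.

In the present paper we prove the same theorem by studying a single activity. We truncate each weight by taking a minimum, and the intermediate value theorem gives an activity at which the two truncated pressures agree. At this activity a one-step induction shows that the truncation changes nothing, and Jensen's inequality produces the kink of the pressure. The only estimate needed on polymer partition functions comes from an elementary recursion. The geometry is shortened as well. Contours are defined as in the Ising model, so they carry no labels, and the Gauss-Bonnet formula absorbs the Euler-Poincar\'e characteristic into the surface term.

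Most of the ingredients have a history. The tiles, the occupation spins, and the idea of paying for a contour with covered empty tiles near the boundary of the halo come from \cite{DRC}. Weights containing a ratio of partition functions, and their truncation, go back to \cite{PS,Zahradnik}. Truncating by a minimum and tuning a parameter to equalise two pressures are known devices; see \cite{Kotecky,LMP} and \cite[Chapter 10]{Presutti}. The recursion of Annex A is that of Gruber and Kunz \cite{GK}, used inductively in the spirit of \cite{Dobrushin,BFP,Weitz}. Annex B follows the entropy method of \cite{GZ,Dereudre}. Our contribution is to combine these ideas into a short complete proof, with a Peierls estimate that covers more parameters. No result of these papers is used without proof.

Section \ref{sec:model} defines the model, Section \ref{sec:results} states the results and Section \ref{sec:proof} proves them. Two general lemmas, on polymer partition functions and on the pressure, are proved in Annexes A and B.

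\tableofcontents

\section{Quermass interaction model}\label{sec:model}

\subsection{State spaces and notations}

Fix $d\ge2$ and $0<R_0\le R_1$. A configuration $\omega$ is a locally finite subset of $\R^d\times[R_0,R_1]$. For $\Delta\subset\R^d$, we write $\omega_\Delta$ for the points of $\omega$ located in $\Delta$ and $N_\Delta(\omega)$ for their number; $N(\omega)$ is the total number of points. The halo of $\omega$ is the union of closed balls
\[
L(\omega)=\bigcup_{(x,R)\in\omega}B(x,R).
\]
The notation $|\cdot|$ stands for Lebesgue measure on $\R^d$ and for cardinality on $\Z^d$. Distances in $\Z^d$ are taken in the supremum norm $\|\cdot\|$, and $\Lambda_n=\{-n,\dots,n\}^d$.

\subsection{Interaction}

\begin{definition}
Let $\theta_1\in\R$ and $\theta_2\ge0$, with $\theta_2=0$ if $d\ge3$. A finite configuration has energy
\[
H(\omega)=\V(L(\omega))+\theta_1\Sur(L(\omega))-\theta_2\chi(L(\omega)).
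\]
Here $\V$ is the volume, $\Sur$ is the $(d-1)$-dimensional Hausdorff measure of the boundary and, for $d=2$, $\chi$ is the number of connected components minus the number of holes.
\end{definition}

For a bounded Borel set $\Delta$, put $H_\Delta(\omega)=H(\omega)-H(\omega_{\Delta^c})$. As $\V$, $\Sur$ and $\chi$ are additive, this quantity involves only the points within distance $2R_1$ of $\Delta$. It therefore makes sense for infinite configurations too.

\subsection{Gibbs measures}

Let $Q$ be a probability measure on $[R_0,R_1]$. We denote by $\Pi^z_\Delta$ the law of the Poisson process of intensity $z>0$ in $\Delta$, with independent radii of law $Q$. For $\beta>0$ and a bounded measurable function $F$, set
\[
\mathcal K^z_\Delta F(\omega)=\frac{\int F(\omega'\cup\omega_{\Delta^c})\,e^{-\beta H_\Delta(\omega'\cup\omega_{\Delta^c})}\,\Pi^z_\Delta(d\omega')}{\int e^{-\beta H_\Delta(\omega'\cup\omega_{\Delta^c})}\,\Pi^z_\Delta(d\omega')}.
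\]

\begin{definition}
The set $\mathcal G(\theta_1,\theta_2,\beta,z)$ of Gibbs measures consists of the probability measures $P$ that are invariant under all translations of $\R^d$ and satisfy the DLR equations $\E_PF=\E_P\mathcal K^z_\Delta F$ for all such $\Delta$ and $F$. The intensity of $P$ is $\rho(P)=\E_PN_{[0,1]^d}$.
\end{definition}

\section{Results}\label{sec:results}

Our only assumption is
\begin{equation}\label{eq:hyp}
\theta_1-\frac{\theta_2}{2\pi R_0}>-\frac{R_0}{d}.
\end{equation}
It says exactly that one ball of radius $R_0$ has positive energy.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. There are $\alpha,\beta_c>0$ such that, for every $\beta>\beta_c$, one can find an activity $z_\beta^c>0$ and two measures $P^+,P^-\in\mathcal G(\theta_1,\theta_2,\beta,z^c_\beta)$ with $\rho(P^+)>\rho(P^-)$. Moreover $|z^c_\beta-\beta|=O(e^{-\alpha\beta})$ as $\beta\to\infty$.
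\end{theorem}

This contains Theorem 1 of \cite{DRC}, which assumes $\theta_1>-R_0/d$ and, in the plane, $\theta_2<\theta_2^*(\theta_1)$. For $d\ge3$ the hypotheses are the same. For $d=2$, condition \eqref{eq:hyp} reads $\theta_2<\pi R_0^2+2\pi R_0\theta_1$. The threshold $\theta_2^*(\theta_1)$ of \cite{DRC} is $r_0\pi R_0^2$ if $\theta_1\ge0$, and a supremum over $\delta$ of numbers $r_0\pi R_0^2(1+\theta_1/\theta_1^\delta)$ if $\theta_1<0$. In these formulas $r_0\le1/2$. The positive number $\theta_1^\delta$ is an infimum of area-to-perimeter ratios, and testing it on one disc of radius $R_0$ gives $\theta_1^\delta\le R_0/2$. Hence $\theta_2^*(\theta_1)<\pi R_0^2+2\pi R_0\theta_1$ in both cases.

The pressure is
\[
\psi(z,\beta)=\lim\frac{\ln Z_\Delta(z)}{\beta|\Delta|},\qquad Z_\Delta(z)=\int e^{-\beta H}\,d\Pi^z_\Delta,
\]
the limit being taken along cubes $\Delta$ whose side tends to infinity. We also recover Proposition 1 of \cite{DRC}.

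\begin{proposition}\label{prop:kink}
In Theorem \ref{thm:main}, the activity $z=z_\beta^c$ and the measures $P^\pm$ can be chosen so that
\[
\frac{\partial\psi}{\partial z^+}(z,\beta)>\frac{\partial\psi}{\partial z^-}(z,\beta)\qquad\text{and}\qquad\rho(P^\pm)=z+z\beta\frac{\partial\psi}{\partial z^\pm}(z,\beta).
\]
\end{proposition}

\begin{remark}
The method of \cite{DRC} also shows that the pressure has no other kink near $z_\beta^c$. This is not part of the two statements above, and our argument does not give it.
\end{remark}

\section{Proof}\label{sec:proof}

We assume \eqref{eq:hyp} from now on. In Sections \ref{ss:coarse} to \ref{ss:peierls} we write the energy as a constant per occupied tile plus a sum over contours, each contour costing at least a multiple of its size. Section \ref{ss:polymer} turns this into two polymer models, one for each phase. In Section \ref{ss:trunc} we find an activity at which both models have small weights. In Section \ref{ss:end} we show that, at this activity, the system with free boundary condition is typically a gas, but can be turned into a liquid at a cost of surface order. This forces a kink in the pressure.

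\subsection{Coarse graining of the energy}\label{ss:coarse}

Let $\omega$ be finite and $L=L(\omega)$. In the plane we discard the configurations in which two circles are tangent or equal, or three circles have a common point. They form a null set for the Poisson process.

Let $\V_\omega$ be Lebesgue measure restricted to $L$, and let $\Sur_\omega$ be the surface measure on $\partial L$. For $d=2$, the boundary $\partial L$ consists of circular arcs meeting at re-entrant corners. Let $\kappa_\omega$ be the signed measure with density $1/(2\pi R)$ along each arc of radius $R$, and with mass $-\varphi/(2\pi)$ at each corner, where $\varphi\in(0,\pi)$ is the angle between the two outer normals. The Gauss-Bonnet formula states that $\kappa_\omega(\R^2)=\chi(L)$. Thus $H(\omega)$ is the total mass of the signed measure
\[
\mu_\omega=\V_\omega+\theta_1\Sur_\omega-\theta_2\kappa_\omega,
\]
where the last term is absent for $d\ge3$. Since $\kappa_\omega\le\Sur_\omega/(2\pi R_0)$, we have
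\begin{equation}\label{eq:mu}
\mu_\omega\ge\V_\omega-b\,\Sur_\omega,\qquad b:=\max\Big\{0,\frac{\theta_2}{2\pi R_0}-\theta_1\Big\}<\frac{R_0}d.
\end{equation}

Fix $\delta>0$ so small that $2\delta\sqrt d<R_0$ and $t:=R_0-\delta\sqrt d>bd$, and fix an integer $k>R_1/\delta$. The tiles are the cubes $T_i=\delta(i+[-\frac12,\frac12)^d)$, $i\in\Z^d$. The spin $\sigma_i=\sigma_i(\omega)$ is $1$ if $\omega$ has a point in $T_i$ (the tile is occupied) and $0$ otherwise (it is empty). We write $|\sigma|=\sum_i\sigma_i$. Three facts are immediate.
\begin{itemize}
\item[(T1)] An occupied tile is at distance at least $t$ from $\partial L$. It lies in the interior of $L$, and so do its neighbours. In particular its $\mu_\omega$-mass is $\delta^d$.
\item[(T2)] A ball centred in $T_j$ does not meet the closure of $T_i$ if $\|i-j\|>k$.
\item[(T3)] The mass $\mu_\omega(T_i)$ depends only on the balls meeting the closure of $T_i$. If there are $M$ of them, then $\mu_\omega(T_i)\le CM^2$ for a constant $C$, because two circles create at most two corners.
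\end{itemize}

\subsection{Contours}\label{ss:contours}

An edge is a pair of nearest neighbours of $\Z^d$. Its \emph{box} is the set of sites within distance $k$ of both its endpoints. Two edges are \emph{linked} if their boxes intersect. For a finite $D\subset\Z^d$, let $\partial D$ be the set of edges with exactly one endpoint in $D$. This set determines $D$.

\begin{definition}
A \emph{contour} is a non-empty set of edges $\gamma=\partial D$, with $D=D(\gamma)$ finite, which is connected for the linking relation. Its \emph{support} $\og$ is the union of the boxes of its edges. Its \emph{interior} is $\Int\gamma=D(\gamma)\setminus\og$ and its \emph{hull} is $D(\gamma)\cup\og$. Contours are \emph{compatible} if their supports are disjoint.
\end{definition}

A support is a connected subset of $\Z^d$. For example, for $n\ge k$, the set $\partial\Lambda_n$ is a contour with support $\Lambda_{n+k}\setminus\Lambda_{n-k}$ and interior $\Lambda_{n-k}$. For finite $A\subset\Z^d$, let $\mathcal C(A)$ be the set of families of pairwise compatible contours with supports in $A$, the empty family included.

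\begin{lemma}\label{lem:contours}
\emph{(a)} The formula $\sigma=\sum_{\gamma\in\Gamma}\one_{D(\gamma)}\bmod2$ defines a bijection between the families $\Gamma\in\mathcal C(\Lambda_{n+k})$ and the spin configurations vanishing outside $\Lambda_n$. The elements of $\Gamma$ are the linked components of $\partial\{\sigma=1\}$.

\emph{(b)} If two contours are compatible, then either their hulls are disjoint, or the hull of one lies in the interior of the other.
\end{lemma}

\begin{proof}
(a) A finite set of edges has the form $\partial D$ if and only if it contains an even number of edges of every unit square. Indeed, the unit squares generate the cycles of $\Z^d$ modulo $2$, and the complement of a cube is connected since $d\ge2$. The four edges of a unit square are pairwise linked. Hence each linked component of $\partial\{\sigma=1\}$ inherits the parity condition and is a contour, and these contours are compatible. The formula and the bijection follow because $\partial$ commutes with symmetric differences. As for the domains, an edge with an endpoint in $\Lambda_n$ has its box in $\Lambda_{n+k}$. Conversely, $\og\subset\Lambda_{n+k}$ implies $D(\gamma)\subset\Lambda_n$, as one sees from the extreme sites of $D(\gamma)$ in each coordinate direction.

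(b) Let $\gamma=\partial D$ and $\gamma'=\partial D'$ be compatible. The connected set $\og'$ contains no endpoint of an edge of $\gamma$, so $\one_D$ has a constant value $a$ on $\og'$. Likewise $\one_{D'}$ has a constant value $a'$ on $\og$. The function $(\one_D-a)(\one_{D'}-a')$ vanishes at both endpoints of every edge of $\gamma\cup\gamma'$, and it does not change across any other edge. It is therefore identically zero, and its value at infinity gives $aa'=0$. If $a=a'=0$, then $D\cap D'=\emptyset$ and the hulls are disjoint. If $a=1$ and $a'=0$, then $D'\cup\og'$ lies in $D$ and avoids $\og$. The remaining case is symmetric.
\end{proof}

We say that $\gamma$ \emph{surrounds} $\gamma'$ if $\og'\subset\Int\gamma$. By (b), the whole hull of $\gamma'$ then lies in $\Int\gamma$. In a compatible family $\Gamma$, let $\Type(\gamma)\in\{0,1\}$ be the parity of the number of contours surrounding $\gamma$, and call $\gamma$ \emph{external} if there are none. The contours $\gamma\in\Gamma$ for which $D(\gamma)$ contains a given site are nested, and their types alternate, starting from $0$. Consequently
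\begin{equation}\label{eq:type}
\sigma=\one_{D(\gamma)}+\Type(\gamma)\bmod 2\ \text{ on }\og,\qquad\qquad|\sigma|=\sum_{\gamma\in\Gamma}(-1)^{\Type(\gamma)}|D(\gamma)|.
\end{equation}

\subsection{Energy and Peierls condition}\label{ss:peierls}

Let $\Gamma(\omega)$ be the family of contours of $\sigma(\omega)$. For $\gamma\in\Gamma(\omega)$, let $U_\gamma$ be the union of the empty tiles $T_i$ with $i\in\og$, and put $\En_\gamma(\omega)=\mu_\omega(U_\gamma)$.

\begin{proposition}[Peierls condition]\label{prop:peierls}
The quantity $\En_\gamma(\omega)$ depends only on the points in the tiles of $\og$. With $\rho_0=(1-bd/t)\,\delta^d(2k+1)^{-d}>0$, we have
\[
H(\omega)=\delta^d|\sigma|+\sum_{\gamma\in\Gamma(\omega)}\En_\gamma(\omega),\qquad\En_\gamma(\omega)\ge\rho_0|\og|.
\]
In particular $H\ge\delta^d|\sigma|\ge0$.
\end{proposition}

\begin{proof}
We start with an observation.
\begin{itemize}
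\item[$(*)$] If a ball of $\omega$ centred in $T_j$ meets the closure of an empty tile $T_i$, then $i$ and $j$ lie in the support of the same contour.
\end{itemize}
Indeed $\|i-j\|\le k$ by (T2). A shortest lattice path from $i$ to $j$ has an edge with two different spins, and the box of this edge contains $i$ and $j$. Together with (T1) and (T3), $(*)$ gives the first assertion and the formula for $H$.

Next we compare surface and volume in $U=U_\gamma$. For each $y\in\partial L\cap U$, choose measurably a ball $B(x,R)$ of $\omega$ whose boundary contains $y$. Let $I_y$ be the open segment of length $t$ starting from $y$ in the direction of $x$. By (T1) it meets only empty tiles, so $I_y\subset L\cap U$ by $(*)$. If $p\in I_y$, the closed ball with centre $p$ passing through $y$ lies in the interior of $B(x,R)$, except for the point $y$. So $y$ is the unique point of $\partial L$ nearest to $p$, and the segments $I_y$ are pairwise disjoint. In polar coordinates, the segments issued from a piece of area $a$ of a sphere of radius $R$ fill a volume
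\[
a\,\frac{R^d-(R-t)^d}{dR^{d-1}}\ge\frac{at}d.
\]
Summing over the spheres gives $\V_\omega(U)\ge(t/d)\,\Sur_\omega(U)$. By \eqref{eq:mu}, it follows that $\En_\gamma\ge(1-bd/t)\V_\omega(U)$.

Finally, every edge of $\gamma$ has an empty endpoint, whose tile lies in $L\cap U$ by (T1). Every site of $\og$ is within distance $k$ of such an endpoint. Hence $\V_\omega(U)\ge\delta^d(2k+1)^{-d}|\og|$.
\end{proof}

For $\#\in\{0,1\}$, let $J^\#(\gamma)$ be the mean of $e^{-\beta\En_\gamma}$ under the Poisson process in the tiles of $\og$, conditioned on having the spins $\one_{D(\gamma)}+\#\bmod2$ there. Every contour occurs with both types: alone, or surrounded by a large $\partial\Lambda_n$. So Proposition \ref{prop:peierls} gives the upper bound in
\begin{equation}\label{eq:J}
e^{-C(z,\beta)|\og|}\le J^\#(\gamma)\le e^{-\beta\rho_0|\og|}.
\end{equation}
The lower bound follows from Jensen's inequality, (T2) and (T3), since the number of points in a tile has a finite second moment under the conditioning. Note that $J^\#(\gamma)$ is invariant under translations of $\gamma$. It is continuous in $z$, being a ratio of convergent power series.

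\subsection{Partition functions and polymer development}\label{ss:polymer}

Let $\Delta_n=\bigcup_{i\in\Lambda_n}T_i$, and let $P_n=Z_{\Delta_n}(z)^{-1}e^{-\beta H}\Pi^z_{\Delta_n}$ be the Gibbs measure with free boundary condition. We replace $z\in(0,\infty)$ by the parameter $h\in\R$ defined by
\begin{equation}\label{eq:h}
e^h=e^{-\beta\delta^d}\big(e^{z\delta^d}-1\big),
\end{equation}
and we set $K^\#(\gamma)=e^{(-1)^\#h|D(\gamma)|}J^\#(\gamma)$. Superscripts are read modulo $2$.

Under the Poisson measure the tiles are independent given the spins, and distinct contours have disjoint supports. By Proposition \ref{prop:peierls} and \eqref{eq:type}, the $P_n$-probability of a spin configuration with contours $\Gamma$ is thus proportional to
\[
e^{h|\sigma|}\prod_{\gamma\in\Gamma}J^{\Type(\gamma)}(\gamma)=\prod_{\gamma\in\Gamma}K^{\Type(\gamma)}(\gamma).
\]
For finite $A\subset\Z^d$, define
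\[
\Xi^\#_A=\sum_{\Gamma\in\mathcal C(A)}\prod_{\gamma\in\Gamma}K^{\#+\Type(\gamma)}(\gamma),
\]
and let $\nu^\#_A$ be the probability measure on $\mathcal C(A)$ proportional to the summand. Under $P_n$, the family $\Gamma(\omega)$ has law $\nu^0_{\Lambda_{n+k}}$. As usual, the dependence on the types is removed by introducing
\[
w^\#(\gamma)=K^\#(\gamma)\,\frac{\Xi^{1-\#}_{\Int\gamma}}{\Xi^\#_{\Int\gamma}},\qquad\qquad\Phi_A(w)=\sum_{\Gamma\in\mathcal C(A)}\prod_{\gamma\in\Gamma}w(\gamma).
\]
Call $A$ \emph{full} if $\og\subset A$ implies $D(\gamma)\subset A$. By Lemma \ref{lem:contours}, the cubes $\Lambda_n$ and the interiors of contours are full.

\begin{proposition}[Polymer development]\label{prop:polymer}
If $A$ is full, then $\Xi^\#_A=\Phi_A(w^\#)$ and, for every site $i$,
\[
\nu_A^\#\big(i\in D(\gamma)\text{ for some }\gamma\in\Gamma\big)\le\sum_{\gamma:\,i\in D(\gamma)}w^\#(\gamma).
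\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:contours}(b), a family in $\mathcal C(A)$ is specified by its external contours, which have disjoint hulls, and by an arbitrary element of $\mathcal C(\Int\gamma)$ for each external $\gamma$. A given set of external contours contributes $\prod_\gamma K^\#(\gamma)\,\Xi^{1-\#}_{\Int\gamma}$ to $\Xi_A^\#$, and $\prod_\gamma w^\#(\gamma)\,\Phi_{\Int\gamma}(w^\#)$ to $\Phi_A(w^\#)$. These two products are equal by induction on $|A|$. This proves the identity.

It also shows that the external contours have the same law under $\nu^\#_A$ as under the probability measure proportional to $\prod_{\gamma\in\Gamma}w^\#(\gamma)$. The event in the statement depends only on the external contours. Under the second measure, a given $\gamma$ with $\og\subset A$ is present with probability $w^\#(\gamma)\Phi_{A\setminus\og}(w^\#)/\Phi_A(w^\#)\le w^\#(\gamma)$. A union bound concludes.
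\end{proof}

\subsection{Truncated weights and critical activity}\label{ss:trunc}

Put
\[
\tau=\frac{\beta\rho_0}2,\qquad\eta=\sum_{\gamma:\,0\in\og}|\og|\,2^{|\og|}e^{-\tau|\og|},\qquad c_d=\sum_{j\in\Z^d}2^{1-\|j\|}.
\]
There are at most $(2d)^{2\ell}$ connected sets of $\ell$ sites containing $0$, and each is the support of at most $2^{d\ell}$ contours. Hence $\eta=O(e^{-\tau})$. We take $\beta$ so large that $\eta\le1$ and $\tau\ge1+2c_d$.

Let $\partial_{ext}A$ be the set of sites outside $A$ with a nearest neighbour in $A$. The next lemma is proved in Annex A.

\begin{lemma}\label{lem:surface}
Let $v$ be a translation invariant weight with $0\le v(\gamma)\le e^{-\tau|\og|}$ for all $\gamma$. There is a number $f(v)\in[0,\eta]$ such that, for every finite $A\subset\Z^d$,
\[
\big|\ln\Phi_A(v)-f(v)|A|\big|\le c_d|\partial_{ext}A|.
\]
\end{lemma}

\begin{proposition}\label{prop:critical}
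There is $h\in[-\eta,\eta]$ for which $w^\#(\gamma)\le e^{-\tau|\og|}$ for every contour $\gamma$ and both values of $\#$, and $h+f(w^1)=f(w^0)$.
\end{proposition}

\begin{proof}
Let $v^\#(\gamma)=\min\{w^\#(\gamma),e^{-\tau|\og|}\}$ and $f^\#=f(v^\#)$. By Lemma \ref{lem:surface}, $f^\#$ is the uniform limit of the continuous functions $h\mapsto|\Lambda_n|^{-1}\ln\Phi_{\Lambda_n}(v^\#)$, and it takes values in $[0,\eta]$. So the continuous function $h+f^1-f^0$ is non-positive at $-\eta$ and non-negative at $\eta$. Fix a zero $h\in[-\eta,\eta]$. Then $f^{1-\#}-f^\#=-(-1)^\#h$ for both values of $\#$.

We prove the bound on $w^\#(\gamma)$ by induction on $|\Int\gamma|$. The contours supported in $\Int\gamma$ have smaller interiors, so $v^0=w^0$ and $v^1=w^1$ on them. By Proposition \ref{prop:polymer}, $\Xi^\#_{\Int\gamma}=\Phi_{\Int\gamma}(v^\#)$ for both values of $\#$. The sets $\partial_{ext}\Int\gamma$ and $D(\gamma)\setminus\Int\gamma$ are contained in $\og$. Therefore \eqref{eq:J} and Lemma \ref{lem:surface} give
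\[
\ln w^\#(\gamma)\le-2\tau|\og|+(-1)^\#h\big(|D(\gamma)|-|\Int\gamma|\big)+2c_d|\og|\le(-2\tau+1+2c_d)|\og|\le-\tau|\og|.
\]
This completes the induction, and shows that $v^\#=w^\#$.
\end{proof}

Let $z^c_\beta$ be the activity corresponding to this value of $h$. By \eqref{eq:h},
\begin{equation}\label{eq:zc}
\delta^d\,|z_\beta^c-\beta|=\big|h+\ln(1+e^{-\beta\delta^d-h})\big|\le\eta+e^{1-\beta\delta^d}=O(e^{-\alpha\beta}),\qquad\alpha:=\rho_0/2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:kink}}\label{ss:end}

For a given activity $z$ and $s\in\R$, put
\[
q_n(s)=ze^s+\frac{\ln Z_{\Delta_n}(ze^s)}{|\Delta_n|},\qquad\text{so that}\qquad q_n(s)-q_n(0)=\frac{\ln\E_{P_n}e^{sN}}{|\Delta_n|}.
\]
The functions $q_n$ are convex. Their limit is $q(s)=ze^s+\beta\psi(ze^s,\beta)$, whose one-sided derivatives at $0$ are $q'(0^\pm)=z+z\beta\,\partial\psi/\partial z^\pm$. The following standard fact holds at every activity and is proved in Annex B.

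\begin{lemma}\label{lem:tangent}
The limit defining $\psi$ exists. For every $z>0$ there are $P^+,P^-\in\mathcal G(\theta_1,\theta_2,\beta,z)$ with $\rho(P^\pm)=q'(0^\pm)$.
\end{lemma}

In view of \eqref{eq:zc}, it remains to show that $q'(0^-)<q'(0^+)$ for $z=z^c_\beta$ and $\beta$ large.

If $i\in D(\gamma)$, the line through $i$ in the direction $e_1$ crosses $\gamma$ on both sides of $i$. The connected set $\og$ then contains a site $i+je_1$ with $0\le j<|\og|$. Propositions \ref{prop:polymer} and \ref{prop:critical} thus give, for every full $A$, every site $i$ and both values of $\#$,
\begin{equation}\label{eq:rare}
\nu_A^\#\big(i\in D(\gamma)\text{ for some }\gamma\in\Gamma\big)\le\sum_{\gamma:\,0\in\og}|\og|\,e^{-\tau|\og|}\le\eta.
\end{equation}

\emph{The gas.} By \eqref{eq:rare}, $\E_{P_n}|\sigma|\le\eta|\Lambda_n|$. To pass from occupied tiles to points, let $m=ez\delta^d$. Using $H\ge\delta^d|\sigma|$ and $Z_{\Delta_n}(z)\ge e^{-z|\Delta_n|}$, we get
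\[
\E_{P_n}e^{N-m|\sigma|}\le e^{z|\Delta_n|}\int e^{N-(m+\beta\delta^d)|\sigma|}\,d\Pi^z_{\Delta_n}=\Big(1+e^{-m-\beta\delta^d}(e^m-1)\Big)^{|\Lambda_n|}.
\]
Jensen's inequality yields $\E_{P_n}N\le(m\eta+e^{-\beta\delta^d})|\Lambda_n|$. It also yields $q_n(s)-q_n(0)\ge s\,\E_{P_n}N/|\Delta_n|$. Taking $s<0$, and letting $n\to\infty$ and then $s\to0$, we find
\begin{equation}\label{eq:gas}
q'(0^-)\le ez\eta+\delta^{-d}e^{-\beta\delta^d}.
\end{equation}

\emph{The liquid.} Let $G_n$ be the event that $\partial\Lambda_n\in\Gamma(\omega)$. Given $G_n$, the other contours have law $\nu^1_{\Lambda_{n-k}}$, and a site of $\Lambda_n$ is occupied unless it lies in $D(\gamma)$ for one of them. By \eqref{eq:rare}, $\E_{P_n}(N\mid G_n)\ge(1-\eta)|\Lambda_n|$. Moreover, by \eqref{eq:J}, Lemma \ref{lem:surface} and Proposition \ref{prop:critical},
\[
\ln P_n(G_n)=\ln\frac{K^0(\partial\Lambda_n)\,\Xi^1_{\Lambda_{n-k}}}{\Xi^0_{\Lambda_{n+k}}}=\big(h+f(w^1)-f(w^0)\big)|\Lambda_n|+O(n^{d-1})=O(n^{d-1}).
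\]
For $s>0$, Jensen's inequality gives $\E_{P_n}e^{sN}\ge P_n(G_n)\,e^{s(1-\eta)|\Lambda_n|}$. Letting $n\to\infty$ and then $s\to0$, we find
\begin{equation}\label{eq:liquid}
q'(0^+)\ge(1-\eta)\,\delta^{-d}.
\end{equation}

As $\beta\to\infty$ we have $z_\beta^c=O(\beta)$ and $\eta=O(e^{-\alpha\beta})$. So the bound in \eqref{eq:gas} tends to $0$, while the bound in \eqref{eq:liquid} tends to $\delta^{-d}$. This proves Theorem \ref{thm:main} and Proposition \ref{prop:kink}. \qed

\section{Annex A: Proof of Lemma \ref{lem:surface}}

Write $\Phi_A=\Phi_A(v)$. For $i\in A$, let $u(i,A)=\ln\Phi_A-\ln\Phi_{A\setminus\{i\}}$. In a compatible family at most one support contains $i$, so
\begin{equation}\label{eq:rec}
e^{u(i,A)}=1+\sum_{\gamma:\,i\in\og\subset A}v(\gamma)\,\frac{\Phi_{A\setminus\og}}{\Phi_{A\setminus\{i\}}}.
\end{equation}
The ratios lie in $[0,1]$, hence $0\le u(i,A)\le\eta\le1$. We claim that
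\begin{equation}\label{eq:decay}
|u(i,A)-u(i,A')|\le2^{-m}\quad\text{if $A$ and $A'$ contain $i$ and coincide on $i+\Lambda_m$.}
\end{equation}
This is clear for $m=0$, and we argue by induction on $m$. Consider a contour $\gamma$ with $i\in\og$ and $|\og|=\ell$.

If $\ell\le m$, then $\gamma$ appears in \eqref{eq:rec} for both $A$ and $A'$, or for neither. In the first case, remove the sites of $\og\setminus\{i\}$ one at a time, in the same order for both sets. The two ratios become $\exp(-\sum_ju(j,A_j))$ and $\exp(-\sum_ju(j,A_j'))$, where $j$ runs over $\og\setminus\{i\}$ and the sets $A_j$, $A_j'$ coincide on $j+\Lambda_{m-\ell}$. By the induction hypothesis, the two terms of $\gamma$ differ by at most $v(\gamma)\,\ell\,2^{\ell-m}$. If $\ell>m$ the same bound holds, because both terms lie in $[0,v(\gamma)]$. Summing over $\gamma$ gives $|e^{u(i,A)}-e^{u(i,A')}|\le\eta2^{-m}$, which implies \eqref{eq:decay}.

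Let $W$ be the set of sites $j\le0$ in the lexicographic order. By \eqref{eq:decay}, the sequence $u(0,W\cap\Lambda_m)$ converges to some $f(v)\in[0,\eta]$. By \eqref{eq:decay} again and translation invariance, for $i\in A$,
\[
\big|u\big(i,A\cap(i+W)\big)-f(v)\big|\le2^{1-\dist(i,A^c)}\le\sum_{j\in\partial_{ext}A}2^{1-\|i-j\|}.
\]
Adding the sites of $A$ in lexicographic order shows that $\ln\Phi_A=\sum_{i\in A}u(i,A\cap(i+W))$. Summing the last display over $i\in A$ proves the lemma. \qed

\section{Annex B: Proof of Lemma \ref{lem:tangent}}

\emph{Existence of the pressure.} Let $Y(a)=e^{za^d}Z_{[0,a]^d}(z)$. Since $H\ge0$, we have $1\le Y(a)\le e^{za^d}$. Restrict the integral to configurations carried by cubes of side $a'$ separated by empty corridors of width $3R_1$. The energies of these cubes add up, so $\ln Y(a)\ge\lfloor a/(a'+3R_1)\rfloor^d\ln Y(a')$. Letting $a\to\infty$ and then $a'\to\infty$ shows that $a^{-d}\ln Y(a)$ converges.

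\emph{A sequence of stationary measures.} Let $r$ be $q'(0^+)$ or $q'(0^-)$. By convexity, $q_n'(s)\to q'(s)$ wherever $q$ is differentiable, and $r$ is a limit of such values $q'(s)$ with $s\to0$. So, along a subsequence, there are $s_n\to0$ with $q_n'(s_n)\to r$. Let $P_n'$ be the Gibbs measure in $\Delta_n$ with free boundary condition and activity $z_n=ze^{s_n}$. Pave $\R^d$ by translates of $\Delta_n$, put an independent copy of $P_n'$ in each, and shift the result by a uniform vector of $\Delta_n$. This defines a stationary measure $\overline P_n$ with intensity $q_n'(s_n)$.

\emph{Compactness.} Let $I_\Delta(P)$ be the relative entropy, with respect to $\Pi^z_\Delta$, of the restriction of $P$ to $\Delta$. It is convex in $P$ and superadditive over disjoint regions, with equality for independent regions. The density of $P_n'$ with respect to $\Pi^z_{\Delta_n}$ is at most $e^{s_nN+z|\Delta_n|}$. Hence $I_{\Delta_n}(P_n')\le(s_nq_n'(s_n)+z)|\Delta_n|\le C|\Delta_n|$. For a cube $\Delta$ it follows that
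\[
I_\Delta(\overline P_n)\le\frac1{|\Delta_n|}\int_{\R^d}I_{(\Delta+x)\cap\Delta_n}(P_n')\,dx\le\frac{|\Delta|}{|\Delta_n|}\,I_{\Delta_n}(P_n')\le C|\Delta|,
\]
where the second inequality groups the translates $\Delta+x$ into pavings. For $\lambda>0$ and a function $\phi\ge0$ of $\omega_\Delta$, the entropy inequality now gives $\lambda\,\E_{\overline P_n}\phi\le C|\Delta|+\ln\int e^{\lambda\phi}\,d\Pi_\Delta^z$. By dominated convergence, and since $\lambda$ is arbitrary,
\begin{equation}\label{eq:ui}
\sup_n\E_{\overline P_n}\phi_m\longrightarrow0\quad\text{if $\phi_m\to0$ in $\Pi^z_\Delta$-probability and $0\le\phi_m\le C'(1+N_\Delta)$.}
\end{equation}
In particular, the densities of the measures $\overline P_n$ in each cube are uniformly integrable. The Dunford-Pettis theorem, a diagonal extraction and Kolmogorov's extension theorem give a probability measure $P$ such that, along a subsequence, $\E_{\overline P_n}F\to\E_PF$ for every bounded local measurable function $F$. The measure $P$ is stationary. Applying \eqref{eq:ui} to $\phi_m=N_\Delta\one_{\{N_\Delta>m\}}$ shows that $\rho(P)=r$.

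\emph{The DLR equations.} Fix a bounded Borel set $\Delta$ and a bounded local function $F$. The functions $F$ and $\mathcal K_\Delta^{z_n}F$ are uniformly bounded and depend only on a fixed cube containing $\Delta$. With probability tending to $1$, this cube lies in a single block of the randomly shifted paving. Since $P_n'$ satisfies the DLR equations inside $\Delta_n$ at activity $z_n$, we get $\E_{\overline P_n}(F-\mathcal K^{z_n}_\Delta F)\to0$.

For almost every outer configuration, $H_\Delta$ is bounded below, because $H\ge0$. So $\mathcal K^z_\Delta F(\omega)$ is a ratio of convergent power series in $z$, and $\mathcal K^{z_n}_\Delta F\to\mathcal K^z_\Delta F$ almost surely under the Poisson measure. By \eqref{eq:ui}, $\E_{\overline P_n}|\mathcal K^{z_n}_\Delta F-\mathcal K^z_\Delta F|\to0$. Passing to the limit gives $\E_PF=\E_P\mathcal K^z_\Delta F$. The monotone class theorem extends this identity to all bounded measurable $F$. \qed

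\begin{thebibliography}{99}

\bibitem{BFP} R.~Bissacot, R.~Fern\'andez and A.~Procacci. On the convergence of cluster expansions for polymer gases. \emph{J. Stat. Phys.} 139 (2010).

\bibitem{Dereudre} D.~Dereudre. Introduction to the theory of Gibbs point processes. In \emph{Stochastic Geometry}, Lecture Notes in Math. 2237, Springer, 2019.

\bibitem{DRC} D.~Dereudre and C.~Renaud-Chan. Liquid-gas phase transition for Gibbs point process with Quermass interaction. arXiv:2309.08338.

\bibitem{DRC2} D.~Dereudre and C.~Renaud-Chan. First-order phase transition for Gibbs point processes with saturated interactions. arXiv:2602.11078.

\bibitem{Dobrushin} R.~L.~Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. (2)} 177 (1996).

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

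\bibitem{GZ} H.-O.~Georgii and H.~Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields} 96 (1993).

\bibitem{GK} C.~Gruber and H.~Kunz. General properties of polymer systems. \emph{Comm. Math. Phys.} 22 (1971).

\bibitem{HJLP} Q.~He, I.~Jauslin, J.~Lebowitz and R.~Peled. Liquid-vapor transition in a model of a continuum particle system with finite-range modified Kac pair potential. arXiv:2510.24825.

\bibitem{KLB} W.~S.~Kendall, M.~N.~M.~van Lieshout and A.~J.~Baddeley. Quermass-interaction processes: conditions for stability. \emph{Adv. Appl. Probab.} 31 (1999).

\bibitem{Kotecky} R.~Koteck\'y. Pirogov-Sinai theory. In \emph{Encyclopedia of Mathematical Physics}, Elsevier, 2006.

\bibitem{LMP} J.~L.~Lebowitz, A.~Mazel and E.~Presutti. Liquid-vapor phase transitions for systems with finite-range interactions. \emph{J. Stat. Phys.} 94 (1999).

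\bibitem{PS} S.~A.~Pirogov and Ya.~G.~Sinai. Phase diagrams of classical lattice systems. \emph{Theor. Math. Phys.} 25 (1975) and 26 (1976).

\bibitem{Presutti} E.~Presutti. \emph{Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics}. Springer, 2009.

\bibitem{Ruelle} D.~Ruelle. Existence of a phase transition in a continuous classical system. \emph{Phys. Rev. Lett.} 27 (1971).

\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{Proc. 38th ACM Symposium on Theory of Computing}, 2006.

\bibitem{WR} B.~Widom and J.~S.~Rowlinson. New model for the study of liquid-vapor phase transitions. \emph{J. Chem. Phys.} 52 (1970).

\bibitem{Zahradnik} M.~Zahradn\'ik. An alternate version of Pirogov-Sinai theory. \emph{Comm. Math. Phys.} 93 (1984).

\end{thebibliography}

\end{document}
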